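\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\Cp}{\mathcal{C}}
\newcommand{\fix}{\operatorname{fix}}

\begin{document}

\title{Generating networks with given degree-degree correlations and
degree-dependent clustering up to half of the attainable level}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Null models of complex networks should allow the joint degree
distribution and the degree-dependent clustering to be prescribed
together. Existing generators do this heuristically, and one cannot tell
in advance which targets they reach. We give an algorithm with a
guarantee. A linear program defines a polytope that contains the
clustering of every network with the given correlations. For every
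target inside this polytope scaled by one half, and for networks that
are large compared with their maximal degree, the algorithm reproduces
the joint degree matrix exactly and the triangle count at each degree
with an error below three. The factor one half is best possible for this
polytope. For uncorrelated networks and a standard family of assortative
ones, every effective clustering below $1/2$ is reached at all degrees
at once. We also show that no algorithm can delimit the attainable
clustering to arbitrary accuracy.
\end{abstract}

\maketitle

\section{Introduction}

To find out which features of an empirical network matter, one compares
it with random networks that share some of its statistics. After the
degrees, the two statistics most often fixed are the joint degree
distribution $P(j,k)$ and the degree-dependent clustering $c(k)$.
Serrano and Bogu\~n\'a showed how to tune $c(k)$ for given degrees, and
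found that correlations impose an upper bound $c(k)\le\lambda(k)$
\cite{SB05,SB06}. Pusch, Weber, and Porto proposed an algorithm that
targets both functions \cite{PWP}. It matched two empirical networks
well. For synthetic targets $c=\mu\lambda$, however, it fell short at
high degrees already for intermediate $\mu$.

Since then, the construction of graphs with a given joint degree matrix
alone has been solved exactly \cite{SP,AGM,Bassler}. With clustering
added, the problem is known as 2.5K construction. The available methods
fix the matrix and then approach $c(k)$ by heuristic edge placement and
rewiring \cite{Gjoka,Orsini,Tillman}. Exact realization is NP-hard, even
if the prescribed number of triangles is zero \cite{DET,Tillman}. Models
built from triangles, cliques or other subgraphs
\cite{Newman,Gleeson,Karrer,Mann}, or by triadic closure \cite{CBT}, can
be analyzed, but they do not take an arbitrary pair $P(j,k)$, $c(k)$ as
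input. To our knowledge, no earlier method is guaranteed to reach a fixed
fraction of the attainable clustering for arbitrary correlations.

Here we present such a method. If some network has the statistics $P$
and $c$, then for any $\alpha<1/2$ our algorithm builds networks with the
same $P$ and clustering $\alpha c(k)$, provided the requested size is
large enough. It does not need to know the original network.
Section~\ref{sec:constraints} sets up the constraints.
Section~\ref{sec:algorithm} describes the algorithm and proves the main
result, Theorem~\ref{thm:main}. Section~\ref{sec:levels} shows that its
constant is sharp and treats the targets $c=\mu\lambda$.
Section~\ref{sec:limits} shows that no algorithm can remove the loss
altogether, and Section~\ref{sec:conclusion} concludes.

\section{Correlation and Clustering Constraints}
\label{sec:constraints}

All networks are finite simple graphs without isolated vertices, and
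$\Delta\ge2$ is the maximal degree. Let $P_d(j,k)$ be the number of
ordered pairs of adjacent vertices with degrees $j$ and $k$. Normalizing
$P_d$ gives $P(j,k)$, whose marginal is $P_e(k)$. The correlation
function is $f(j,k)=P(j,k)/[P_e(j)P_e(k)]$. The class of vertices of
degree $k$ has size $N_k=\sum_jP_d(j,k)/k$. We call a symmetric matrix
$P_d$ of nonnegative integers \emph{admissible} if its diagonal is even
and all $N_k$ are integers. If $t(k)$ is the number of triangle corners
at vertices of degree $k$, then
\begin{equation}
c(k)=\frac{2t(k)}{k(k-1)N_k}. \label{eq:c}
\end{equation}
The vector $c$, indexed by the occupied degrees $k\ge2$, is the
\emph{spectrum} of the network.

The \emph{type} $\tau$ of a triangle is the multiset of its three
degrees, each at least $2$. Let $\nu_\tau(j,k)$ count the ordered pairs
of distinct corners that have degrees $(j,k)$. If it is positive, we call
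$(j,k)$ a \emph{side} of $\tau$. The number of corners of degree $k$ is
$\nu_\tau(k)=\frac12\sum_j\nu_\tau(j,k)$. A \emph{table} lists the number
$n_\tau$ of triangles of each type. An edge between degrees $j$ and $k$
lies in at most $\min(j,k)-1$ triangles, so every network satisfies
\begin{align}
\sum_\tau\nu_\tau(j,k)\,n_\tau&\le[\min(j,k)-1]\,P_d(j,k),
\label{eq:cap}\\
\sum_\tau\nu_\tau(k)\,n_\tau&=t(k). \label{eq:corner}
\end{align}
The table and these relations are due to Serrano and Bogu\~n\'a
\cite{SB06}. Summing Eq.~\eqref{eq:cap} over $j$ gives their bound
\begin{equation}
c(k)\le\lambda(k)=\sum_j\frac{\min(j,k)-1}{k-1}\,
\frac{P(j,k)}{P_e(k)}. \label{eq:lambda}
\end{equation}
This summation can lose everything. If all edges join degree $k$ to
degree $k+1$, then $\lambda(k)=1$, although no triangle can exist.

We therefore keep the whole system. Let $\Lp(P)$ be the polytope of all
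$c$ for which Eqs.~\eqref{eq:c}--\eqref{eq:corner} have a real solution
$n_\tau\ge0$. It does not change when $P_d$ is rescaled, and membership
is a linear program with $O(\Delta^3)$ variables. For rational $P$, let
$\Cp(P)$ be the closure of the set of spectra of networks with joint
degree distribution $P$. Disjoint unions show that $\Cp(P)$ is convex,
and $\Cp(P)\subseteq\Lp(P)$ by construction. Our aim is a converse to
this inclusion.

\section{Algorithm}
\label{sec:algorithm}

The scheme is to choose a table by linear programming, to put all
triangles into vertex-disjoint blocks, and to join the remaining stubs at
random without closing further triangles. Joining small subgraphs by
random edges is a familiar device \cite{Gleeson,HCM}. The new ingredient
is a family of blocks whose edges of all three kinds reach half of the
multiplicity allowed by Eq.~\eqref{eq:cap}, and which waste few stubs
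however different the three degrees are.

A \emph{block} of type $\tau=\{j,k,l\}$, where $j\le k\le l$, consists
of three independent sets $X,Y,Z$ with labels $j,k,l$. The set $Z$ is
joined to all of $X\cup Y$, and no vertex has a degree above its label.
If there are $e$ edges between $X$ and $Y$, the block has $e|Z|$
triangles. The labels will be the final degrees. Each triangle is given
the allowance
\begin{equation}
\beta_\tau(a,b)=\frac{2\nu_\tau(a,b)}{\min(a,b)-1}
\end{equation}
for each side $(a,b)$, and $\beta_\tau(a,b)=0$ for all other pairs.

\begin{lemma}\label{lem:blocks}
For every type $\tau=\{j,k,l\}$ there are at most four explicit blocks,
each with $|X|+|Y|\le l$ and $|Z|\le j$, and rational weights $w_s\ge0$
with the following property. The weighted sum of the blocks contains one
triangle, at most $\beta_\tau(a,b)$ ordered adjacent pairs with labels
$(a,b)$, and at most $a^{-1}\sum_b\beta_\tau(a,b)$ vertices with label
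$a$, for all $a,b$.
\end{lemma}

The blocks are given in the proof below. The input of the algorithm is an
admissible $P_d$, a rational target $c$, and a rational margin
$0<\varepsilon<1$. The steps are as follows.
\begin{enumerate}
\item Find a table $n_\tau\ge0$ that satisfies Eq.~\eqref{eq:corner},
vanishes on types having a side with $P_d=0$, and obeys
\begin{equation}
\sum_\tau\beta_\tau(j,k)\,n_\tau\le(1-\varepsilon)P_d(j,k).
\label{eq:half}
\end{equation}
Such a table exists if and only if $c\in\frac{1-\varepsilon}{2}\Lp(P)$.

\item Round each $n_\tau$ up or down, changing each $t(k)$ by less than
$3$.

\item For each $\tau$, take $\lceil w_sn_\tau\rceil$ copies of block $s$.
Delete $X$--$Y$ edges one at a time until at most $n_\tau$ triangles
remain. If $g>0$ triangles are then missing, add a block with
$|X|=|Y|=e=1$ and $|Z|=g$. This is allowed because $g<j$.

\item Create $N_k$ vertices with $k$ stubs each. Place the blocks on
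disjoint, randomly chosen vertices of the degrees given by their labels.

\item Add the missing \emph{connecting edges} one at a time. Call two
vertices \emph{far} if their current distance exceeds $2$. To add an edge
between classes $j$ and $k$, draw a free stub of class $j$, at a vertex
$u$.
(a) If class $k$ has free stubs far from $u$, draw one and connect.
(b) Otherwise draw any other free stub of class $k$, at a vertex $v$.
Draw a connecting edge $(u',v')$ with degrees $(j,k)$ such that $v'$ is
far from $u$ and $u'$ is far from $v$. Replace it by $uv'$ and $u'v$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $P_d$ be admissible, with $M$ edges and with all nonzero entries at
least $17\Delta^3/\varepsilon$. For every rational
$c\in\frac{1-\varepsilon}{2}\Lp(P)$ and all random choices, the algorithm
returns a simple network with joint degree matrix exactly $P_d$. Every
$t(k)$ differs from its target by less than $3$. The algorithm takes
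$O(M\Delta^3)$ operations, plus a time polynomial in $\Delta$ and the
length of the input.

Moreover, for rational $P$ and $\alpha<1/2$, every rational
$c\in\alpha\Lp(P)$ is the exact spectrum of a network with distribution
$P$. Hence
\begin{equation}
\tfrac12\Lp(P)\subseteq\Cp(P)\subseteq\Lp(P). \label{eq:sandwich}
\end{equation}
\end{theorem}

Some error in $t(k)$ is unavoidable at a given size, since $\sum_kt(k)$
is a multiple of $3$. We verify the blocks first, then steps 3--5, and
then the theorem.

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Let $1\le z<j$, $p=j-z$, $q=k-z$, and suppose that $p+q\le l$. Put
$y_0=lp/(p+q)$ and $x_0=l-y_0$, and let $\theta$ be the fractional part
of $y_0$. Take $|Z|=z$, take $|Y|=\lfloor y_0\rfloor$ with weight
$1-\theta$ and $|Y|=\lceil y_0\rceil$ with weight $\theta$, and set
\[
|X|=l-|Y|,\qquad e=\min(p|X|,q|Y|).
\]
For $0\le i<e$, join vertex $\lfloor i/p\rfloor$ of $X$ to vertex
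$i\bmod|Y|$ of $Y$. Since $|Y|\ge p$, no edge is repeated. The degrees in
$X,Y,Z$ are at most $p+z=j$, $q+z=k$ and $l$. Call this pair of blocks
the \emph{family} $z$.

The mean sizes of $X$ and $Y$ are $x_0$ and $y_0$. With
$e_0=px_0=qy_0=lpq/(p+q)$, the two values of $e$ are $e_0-\theta q$ and
$e_0-(1-\theta)p$. Their mean is $e_0-\theta(1-\theta)(p+q)$, which we
write as $\rho e_0$. Thus
\begin{equation}
1-\rho\le\frac{(p+q)^2}{4lpq}. \label{eq:rho}
\end{equation}
Divide all mean counts by the mean number $z\rho e_0$ of triangles. The
numbers of $XY$, $XZ$ and $YZ$ edges become at most
\[
A=\frac1{\rho z},\qquad B=\frac1{\rho p},\qquad C=\frac1{\rho q},
\]
and $j|X|$, $k|Y|$, $l|Z|$ become $A+B$, $A+C$, $B+C$. It therefore
suffices to find a family, or an average of two normalized families, with
\begin{equation}
A,\,B\le\frac2{j-1},\qquad C\le\frac2{k-1}. \label{eq:ABC}
\end{equation}
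If some labels coincide, the corresponding counts and allowances simply
add. There are four cases, and the last two use a single block instead.

\emph{(i) $j=2r$.} Take $z=r$, so that $p=r$ and $p+q=k\le l$. By
Eq.~\eqref{eq:rho}, $1-\rho\le k/[4r(k-r)]\le1/(2r)$. This gives the
bounds on $A$ and $B$. The bound on $C$ follows from
\[
(2r-1)(k-r)-r(k-1)=(r-1)(k-2r)\ge0.
\]

\emph{(ii) $j=2r+1$ and $k<l$.} Write $u=k-1\ge2r$, and average the
families $z=r$ and $z=r+1$. In the first, $p=r+1\le q$ and
$p+q=k+1\le l$, so $1-\rho\le(p+q)/(4pq)\le1/(2r+2)$. In the second,
$p=r$, $q=u-r$ and $l\ge u+2$, so
\[
1-\rho\le\frac{u^2}{4r(u+2)(u-r)}\le\frac1{2r+2}.
\]
The last inequality is equivalent to $(u-2r)[(r-1)u+2r]\ge0$. The
averages of $A$ and $B$ are therefore at most
\[
\frac{r+1}{2r+1}\Bigl(\frac1r+\frac1{r+1}\Bigr)=\frac1r=\frac{2}{j-1}.
\]
The average of $uC$ is at most
\[
\frac{r+1}{2r+1}\Bigl(\frac{u}{u+1-r}+\frac{u}{u-r}\Bigr).
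\]
This is nonincreasing in $u$ and equals $2$ at $u=2r$, which proves
Eq.~\eqref{eq:ABC}.

\emph{(iii) $j=2r+1<k=l$.} Now $u=k-1\ge2r+1$. Use the complete
tripartite graph with part sizes $x=u-r$, $r$ and $r+1$. Its degrees are
$j$, $k$ and $k-1$, and it has $t=xr(r+1)$ triangles. The allowances are
$\beta_\tau(j,k)=2/r$ and $\beta_\tau(k,k)=4/u$. The number of $(j,k)$
pairs and the number of stubs with label $j$ both equal
$(2r+1)x\le2t/r$. There are $2r(r+1)\le4t/u$ ordered $(k,k)$ pairs,
because $2x\ge u$. Finally, $(u-r)(u+2r)\ge u^2$ gives
\[
t\Bigl(\frac2r+\frac4u\Bigr)\ge2(r+1)u\ge(2r+1)(u+1),
\]
and the right side is the number of stubs with label $k$.

\emph{(iv) $j=k=l=2r+1$.} Use the complete tripartite graph with part
sizes $r$, $r$ and $r+1$. It has $t=r^2(r+1)$ triangles and
$(2r+1)(3r+1)\le6r(r+1)=t\,\beta_\tau(j,j)$ stubs. This also bounds the
number of ordered adjacent pairs.
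\end{proof}

\begin{proposition}\label{prop:exact}
Let $P_d$ be admissible, and let $n_\tau$ be a table of nonnegative
integers that vanishes on types having a side with $P_d=0$. If
\begin{equation}
\sum_\tau\beta_\tau(j,k)\,n_\tau+14\Delta^3\le P_d(j,k)
\label{eq:margin}
\end{equation}
whenever $P_d(j,k)>0$, then steps 3--5 return a simple network with
exactly this matrix and exactly this table.
\end{proposition}

\begin{proof}
Step 3 produces exactly $n_\tau$ triangles of each type. Compared with
the fractional mixture of Lemma~\ref{lem:blocks}, it uses at most five
extra blocks for each type with $n_\tau>0$. A block has at most $2\Delta$
vertices, so these extra blocks have at most $10\Delta^2$ stubs in total.
A pair $(j,k)$ is a side of at most $\Delta$ types. The blocks thus
contain at most
\[
U(j,k)=\sum_\tau\beta_\tau(j,k)\,n_\tau+10\Delta^3
\]
ordered $(j,k)$ pairs if $P_d(j,k)>0$. Otherwise they contain none, and
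we set $U(j,k)=0$. Charge the extra stubs with label $k$ in each type to
one of its sides $(j,k)$. Then $k$ times the number of vertices with
label $k$ is at most $\sum_jU(j,k)\le kN_k$. Step 4 is therefore
possible, and it leaves at least $4\Delta^3$ ordered pairs to be
connected for each nonzero entry of $P_d$.

During step 5, let $R(j,k)$ be the number of ordered pairs still missing.
Class $k$ has $\sum_jR(j,k)$ free stubs and $R(k,k)$ is even, so the free
stubs to be drawn exist. A vertex with a free stub has at most
$1+\Delta(\Delta-1)\le\Delta^2$ vertices within distance $2$, and these
carry at most $\Delta^3$ stubs. If (a) is impossible, then
$R(j,k)\le\Delta^3$. In that case at least $3\Delta^3$ ordered $(j,k)$
pairs have already been placed as connecting edges. The two distance
conditions in (b) exclude at most $2\Delta^3$ of them, so (b) is
possible.

We claim that the graph stays simple and that no connecting edge ever
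lies in a triangle. This is clear for (a). In (b), each new edge joins
far vertices. It is therefore not a loop or an existing edge, and it
forms no triangle with two old edges. The distance conditions give
$u\ne u'$ and $v\ne v'$, and also $u'\ne v'$. So the two new edges are
distinct, and they share an end only if $u=v$. The third side of a
triangle containing both would then be $u'v'$, which has been removed.
This proves the claim. As the blocks are vertex-disjoint, the triangles
of the output are exactly those of step 3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step 2 is the rounding method of Beck and Fiala \cite{BF}. Call a degree
$k$ active if the sum of $\nu_\tau(k)$ over the noninteger variables
$n_\tau$ exceeds $3$. Since $\sum_k\nu_\tau(k)=3$, there are fewer active
degrees than noninteger variables, as long as any of the latter remain.
We can thus move these variables along a line, keeping $t(k)$ fixed for
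all active $k$, until one of them becomes an integer. We freeze it and
repeat. Once $k$ is inactive, $t(k)$ changes by less than $3$.

Rounding keeps zeros unchanged. Since $\beta_\tau\le12$, it raises the
left side of Eq.~\eqref{eq:half} by at most $12\Delta\le3\Delta^3$.
Together with $\varepsilon P_d\ge17\Delta^3$ this gives
Eq.~\eqref{eq:margin}, and Proposition~\ref{prop:exact} applies.

Steps 1 and 2 are linear programming and rational linear algebra. For
each edge in step 5, one marks the vertices near $u$ and $v$ and inspects
candidates in random order. At most $2\Delta^3+1$ candidates are
inspected, which gives the running time.

For the last statement, a rational $c\in\alpha\Lp(P)$ has a rational
table that satisfies Eq.~\eqref{eq:half} for $P$, with
$\varepsilon=1-2\alpha$. Multiply $P$ and the table by a large common
factor that makes the matrix admissible and the table integral. Then
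Proposition~\ref{prop:exact} applies without rounding. Taking closures
gives Eq.~\eqref{eq:sandwich}.
\end{proof}

Some assumption on the size is needed, since the exact problem for
general matrices is NP-hard already for the empty table \cite{DET}. The
assumption can be relaxed, though. Pairs that are sides of no type in use
may have arbitrarily few edges, provided that each occupied degree
belongs to some pair satisfying Eq.~\eqref{eq:margin}. One inserts these
rare edges first. Every class then still has at least $4\Delta^3$ free
stubs, so option (a) is always available.

\section{Attainable Levels of Clustering}
\label{sec:levels}

We first check that the constant in Eq.~\eqref{eq:sandwich} is sharp.

\begin{proposition}
For every $\alpha>1/2$ there is a $P$ with
$\alpha\Lp(P)\not\subseteq\Cp(P)$.
\end{proposition}

\begin{proof}
Take the degrees $j,j+1,j+2$, with $m$ edges between each two classes and
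none inside a class. The table with $(j-1)m$ triangles of type
$\{j,j+1,j+2\}$ satisfies Eq.~\eqref{eq:cap}. As $N_j=2m/j$, it gives a
point of $\Lp(P)$ with $c(j)=1$. In an actual network the neighborhood of
a vertex of degree $j$ is bipartite, so it spans at most $j^2/4$ edges.
Hence $c(j)\le j/[2(j-1)]$, which tends to $1/2$.
\end{proof}

We next consider the targets of Ref.~\cite{PWP}, for which the effective
clustering $c(k)/\lambda(k)$ is a constant $\mu$. By
Eq.~\eqref{eq:sandwich}, one linear program gives the largest attainable
$\mu$ within a factor two. For many correlation patterns the table can be
written down directly.

\begin{theorem}\label{thm:mu}
(a) Let $f_-$ and $f_+$ be the extreme values of $f(j,k)$ on the occupied
degrees, and let $\kappa=(f_-/f_+)^2$. Then $\kappa\lambda\in\Lp(P)$.

(b) If $P(j,k)$ is a finite sum of products $g(j)g(k)$ with $g\ge0$, then
$\lambda\in\Lp(P)$. This holds for uncorrelated networks, and whenever
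$f(j,k)=1+h(j)h(k)$ with real $h$.
\end{theorem}

\begin{proof}
We work with $P$ in place of $P_d$. Let $g\ge0$ be a function on the
degrees $k\ge2$ with sum $G>0$. Define the table $n^g_\tau$ as $G/6$
times the probability that three independent draws from $g/G$ form
$\tau$. For this table, the left side of Eq.~\eqref{eq:cap} is
$g(j)g(k)/G$, and $2t(k)=g(k)$.

For $2\le s\le\Delta$, put $g_s(k)=\sum_{j\ge s}P(j,k)$ if $k\ge s$, and
$g_s(k)=0$ otherwise. Let $G_s$ be the sum of $g_s$, and let
$H_s=\sum_{k\ge s}P_e(k)$.

(a) We may assume $f_->0$. Then $G_s\ge f_-H_s^2$ and
$g_s(k)\le f_+P_e(k)H_s$, so
\begin{equation}
\kappa\,\frac{g_s(j)g_s(k)}{G_s}\le f_-P_e(j)P_e(k)\le P(j,k).
\label{eq:level}
\end{equation}
The left side vanishes unless $s\le\min(j,k)$. Summing over $s$ shows
that the table $\kappa\sum_sn^{g_s}$ satisfies Eq.~\eqref{eq:cap}. It has
$2t(k)=\kappa\sum_j[\min(j,k)-1]P(j,k)$, which means $c=\kappa\lambda$.

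(b) For a single product, $g_s(j)g_s(k)/G_s=P(j,k)$ for all $j,k\ge s$,
where levels with $G_s=0$ are omitted. The table $\sum_sn^{g_s}$ then
gives equality in Eq.~\eqref{eq:cap}. Equality is preserved when matrices
and tables are added, and it means $c=\lambda$.

If $f=1+h(j)h(k)$, the plane vectors $(1,h(k))$ have inner products
$f(j,k)\ge0$. They lie in a sector of angle at most $\pi/2$, so a
rotation takes them to vectors $(a(k),b(k))$ with $a,b\ge0$. Thus $P$ is
the sum of the two products formed from $aP_e$ and $bP_e$.
\end{proof}

The form $f=1+h(j)h(k)$ is the assortative case of the ansatz of Weber
and Porto \cite{WP}, which supplies the correlations in Ref.~\cite{PWP}.
For these networks and for uncorrelated ones, whatever the degree
distribution, the algorithm reaches every $\mu<1/2$ at all degrees at
once. One takes $\varepsilon=1-2\mu$ in Theorem~\ref{thm:main}. For other
correlations it reaches every $\mu<\kappa/2$.

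These statements require the size condition. Consider a scale-free degree
distribution with exponent $\gamma>2$, $N$ vertices, and $f$ bounded away
from zero. The entries of $P_d$ are at least of order
$N\Delta^{2-2\gamma}$, so the condition holds for cutoffs up to a constant
times $N^{1/(2\gamma+1)}$. This is below the cutoffs commonly used in
simulations, and we make no claim about the particular finite examples of
Ref.~\cite{PWP}.

\section{Limits of Any Algorithm}
\label{sec:limits}

One may hope that a finer system of constraints could close the gap in
Eq.~\eqref{eq:sandwich}. No computable system can do so.

\begin{theorem}\label{thm:undec}
There is no algorithm that halts on all rational inputs $P$, $c$ and
$0<\alpha<1$, accepts whenever some network has exactly the statistics
$P$ and $c$, and rejects whenever $\alpha c\notin\Cp(P)$.
\end{theorem}

For $\alpha=1/2$, the test $c\in\Lp(P)$ does exactly this. Since $\Cp(P)$
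is convex and contains $0$, the theorem implies that exact realizability
of $(P,c)$ and membership in $\Cp(P)$ are both undecidable. The size of
the network is free here, in contrast to the NP-hard problem of
Ref.~\cite{DET}. Undecidability is known when the full statistics of
vertex neighborhoods are prescribed \cite{Csoka,BCLV}. We rely on the
theorem of Ref.~\cite{BCV}. Our contribution is to show that the averages
$P$ and $c$ already carry enough structure.

Assign permutations of a finite set to the letters of a finite alphabet.
For a word $w$ in the letters and their inverses, let $\fix(w)$ be the
fraction of points that $w$ fixes.

\begin{lemma}\label{lem:encode}
From nonempty words $w_1,\dots,w_m$ one can compute a rational $P$, a set
$F$ of degrees, and rational affine functions $\varphi_i(c)$ such that:

(a) for every assignment, some network with distribution $P$ has $c=1$ on
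$F$ and $\varphi_i(c)=\fix(w_i)$ for all $i$;

(b) if $c\in\Cp(P)$ and $c=1$ on $F$, then $\fix(w_i)\to\varphi_i(c)$ for
all $i$ along some sequence of assignments.
\end{lemma}

\begin{proof}
Take a bouquet with one circle per letter, and attach a disk along each
$w_i$. Subdivide barycentrically until the complex is simplicial, every
3-cycle bounds a triangle, and the $i$th disk has a triangle $T_i$ in its
interior. Remove the open triangles $T_i$. The remaining complex $\Gamma$
deformation retracts onto the bouquet, and the boundary of $T_i$ is
freely homotopic to $w_i^{\pm1}$. We call the edges and the remaining
triangles \emph{faces}.

Let $e_A\ge2$ be the number of edges at the vertex $A$ of $\Gamma$, and
fix an integer $Q>\max_Ae_A$. Number the faces $\sigma$ by distinct
integers $i(\sigma)\ge0$, and put
\begin{gather*}
s_\sigma=Q\,2^{i(\sigma)},\qquad k_\sigma=s_\sigma-1+|\sigma|,\\
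d_A=e_A+\sum_{\sigma\ni A}s_\sigma ,
\end{gather*}
where $|\sigma|$ is the number of vertices of $\sigma$. The binary digits
of $\lfloor k_\sigma/Q\rfloor$ and $\lfloor d_A/Q\rfloor$ show that all
these degrees are distinct. We refer to their classes as $\sigma$ and
$A$. Define $P$ by the following nonzero entries and their transposes,
where $n$ is a scale factor:
\begin{align*}
P_d(d_A,d_B)&=n &&\text{for edges } AB,\\
P_d(k_\sigma,d_A)&=ns_\sigma &&\text{for } A\in\sigma,\\
P_d(k_\sigma,k_\sigma)&=ns_\sigma(s_\sigma-1).
\end{align*}
Class $A$ then has $n$ vertices and class $\sigma$ has $ns_\sigma$. Let
$F$ be the set of all $k_\sigma$.

(a) An assignment on $n$ points defines an $n$-sheeted covering of
$\Gamma$. Take its graph. For each lift of each face $\sigma$, add a
\emph{cell}: a new clique of $s_\sigma$ vertices, all joined to the
vertices of that lift. This network has the matrix above, and $c=1$ on
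$F$. Choose a corner $A$ of $T_i$. A vertex of class $A$ lies in
\[
a_i=\sum_{\sigma\ni A}\Bigl[\binom{s_\sigma}{2}+s_\sigma(|\sigma|-1)
+(|\sigma|-2)\Bigr]
\]
triangles, and in one more if the boundary of $T_i$ lifts to a closed
path there. Hence $\varphi_i(c)=\binom{d_A}{2}c(d_A)-a_i$ equals
$\fix(w_i)$.

(b) Take networks with distribution $P$ whose spectra tend to $c$. Below,
``almost all'' means all but a fraction tending to zero. Degrees are
bounded, so exceptional vertices have a vanishing fraction of neighbors.
We use the following fact repeatedly. If a bounded integer quantity has
integer mean $b$ on a class, and is almost always at least $b$ (or almost
always at most $b$), then it almost always equals $b$.

Since $c(k_\sigma)=1$, almost all vertices of class $\sigma$ have a
clique as their neighborhood. There are no edges inside a class $A$, so
such a vertex has at most one neighbor in each class $A\in\sigma$. The
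mean is one, so it almost always has exactly one. Two adjacent vertices
whose neighborhoods are cliques have the same closed neighborhood. Thus
almost all vertices of class $\sigma$ lie in cells of size $s_\sigma$,
each attached to a clique with one vertex from every class $A\in\sigma$.

For almost all vertices $v$ of class $A$, it follows that
\[
d_A=e(v)+\sum_{\sigma\ni A}m_\sigma(v)\,s_\sigma
\]
with integers $m_\sigma(v)\ge0$. Here $m_\sigma(v)s_\sigma$ is the number
of neighbors in class $\sigma$, and $e(v)$ counts the remaining
neighbors. By the choice of $P$, the means of $e$ and $m_\sigma$ are
$e_A$ and $1$. Reduction modulo $Q$ gives $e(v)\ge e_A$, so $e(v)=e_A$
almost always. Then $\sum_\sigma[m_\sigma(v)-1]2^{i(\sigma)}=0$. For the
face with the smallest number, $m_\sigma(v)$ is odd, hence at least $1$,
hence almost always $1$. Repeating this argument gives $m_\sigma(v)=1$
for all $\sigma\ni A$.

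The cells of edges now give $v$ a neighbor in each class $B$ adjacent to
$A$, and $e(v)=e_A$ makes this neighbor unique. The cells of triangles
show that each triangular face at $A$ closes at $v$. After changing a
vanishing fraction of edges, the classes $A$ therefore form an
$n$-sheeted covering of the graph of $\Gamma$. In it, almost all lifts of
the triangular faces are closed. By the count in (a), the fraction of
closed lifts of the boundary of $T_i$ tends to $\varphi_i(c)$.

Assign to each letter the permutation obtained by lifting its circle. Up
to conjugation, a fixed number of moves across triangular faces turns the
boundary of $T_i$ into $w_i^{\pm1}$. Each move changes the associated
permutation on a vanishing fraction of points. Hence
$\fix(w_i)\to\varphi_i(c)$.
\end{proof}

We now state the result that we need. A \emph{game} has finitely many
questions $\xi$, answers $a\in\{0,1\}^{\Lambda}$ whose length may depend
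on the question, a rational distribution $\pi(\xi,\eta)$, and a predicate
$D(\xi,\eta,a,b)\in\{0,1\}$. A \emph{permutation strategy} consists of a
fixed-point-free involution $J$ of a finite set and, for each $\xi$,
commuting involutions $g_{\xi,1},\dots,g_{\xi,\Lambda}$ that commute with
$J$. Its value is
\begin{equation}
V=\sum_{\xi,\eta,a,b}\pi(\xi,\eta)D(\xi,\eta,a,b)\,
\operatorname{tr}(\Pi^\xi_a\Pi^\eta_b), \label{eq:value}
\end{equation}
where $\Pi^\xi_a=\prod_i\frac12[1+(-1)^{a_i}g_{\xi,i}]$ and
$\operatorname{tr}$ is the normalized trace on the $-1$ eigenspace of
$J$. Bowen, Chapman, and Vidick compute from any Turing machine a game
with the following properties \cite[Theorem 1.1]{BCV}. If the machine
halts, some permutation strategy has value $1$. If it does not halt,
every synchronous quantum strategy, and in particular every permutation
strategy, has value at most $1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
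Fix a machine and its game. For a word $w$ in a strategy,
$\operatorname{tr}w=\fix(w)-\fix(wJ)$. So $V$ is a rational affine
function of finitely many numbers $\fix(w)$. Apply
Lemma~\ref{lem:encode} to these words, to $J$, and to the \emph{relators},
that is, the squares and commutators that must be trivial in a strategy.
Let $K$ be the rational polytope of vectors $c$ with entries in $[0,1]$
such that $c=1$ on $F$, $\varphi=0$ for $J$, $\varphi=1$ for each
relator, and $V(\varphi)=1$. If the machine halts, part (a) shows that
$K$ contains the spectrum $c^*$ of a network.

If the machine does not halt, we claim that $K\cap\Cp(P)$ is empty.
Otherwise, part (b) gives assignments in which $J$ moves almost all
points, the relators fix almost all points, and $V\to1$. We repair them
in the spirit of Ref.~\cite{BCLV}. Let $\Omega$ be the union of the
2-cycles of $J$. For a question $\xi$, call a point good if its orbit
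under $J$ and the $g_{\xi,i}$ lies in $\Omega$ and is fixed pointwise by
the relators in these letters.

Suppose that these conditions hold at all images of a point under words
of length at most $\Lambda+2$. By sorting and cancelling letters, the
images under ordered products of distinct letters are then closed under
each letter. They form the whole orbit, so the point is good. Thus almost
all points are good. Redefine the $g_{\xi,i}$ as the identity on the
points of $\Omega$ that are not good for $\xi$. This gives permutation
strategies on $\Omega$ whose values tend to $1$, a contradiction.

Now suppose that the algorithm in the theorem exists. Let $W$ be the
linear span of $\Lp(P)$. Compute a ball in $W$, with rational center
$c_0$ and rational radius $r_0>0$, that lies in $\frac14\Lp(P)$. For
$\delta=\frac12,\frac13,\dots$, compute a finite rational
$\delta r_0$-net of the polytope $(1-\delta)(K\cap W)+\delta c_0$. Run
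the algorithm on each point of the net with $\alpha=1-\delta$.

If the machine halts, each net contains a point
$(1-\delta)c^*+\delta c_1$ with $c_1$ rational and in the ball.
Theorem~\ref{thm:main} realizes $c_1$ exactly, so a disjoint union of
networks realizes this point, and it is accepted. If the machine does not
halt, the compact sets $K$ and $\Cp(P)$ are disjoint. The points of the
net, multiplied by $\alpha$, lie within $O(\delta)$ of $K$. For small
$\delta$ they are therefore all rejected. Searching for a $\delta$ at
which all points are rejected would thus recognize exactly the machines
that do not halt, which is impossible.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The edge multiplicity bound, kept as a linear program over triangle
types, determines the clustering compatible with given degree-degree
correlations up to a sharp factor two. The proof is an algorithm that
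matches the joint degree matrix exactly and never gets stuck. No
algorithm can bring the factor arbitrarily close to one.

Three questions remain. The generated networks are random, but they are
not uniform among all networks with the given statistics, and they need
not be connected, so it would be useful to control these properties. The
size condition is conservative and should be weakened for networks with
large hubs. Finally, Theorem~\ref{thm:undec} lets $\alpha$ depend on the
input. It leaves open whether a richer family of blocks can guarantee
some fixed fraction of $\Cp(P)$ above one half.

\end{document}
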